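\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent{\em Proof:}\ }
\newcommand{\eop}{\hfill$\Box$\medskip}
\title{On Common Tangents to Four Transversal Quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine all quadruples of smooth quadric surfaces which meet transversally and yet have infinitely many common tangent lines. There are exactly two families. In the first, the four quadrics touch a fifth one along lines of one ruling. In the second, they are simultaneously diagonal and their coefficients form an orthogonal matrix.

\medskip\noindent
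As an application, four disjoint ellipsoids whose complex quadrics meet transversally have at most 32 real common tangents.
\end{abstract}

\section*{Introduction}

Four general quadrics in complex $\PP^3$ have 32 common tangent lines \cite{ST}. Call a quadruple {\em degenerate} if it has infinitely many. Which quadruples are degenerate?

Borcea, Goaoc, Lazard and Petitjean studied this question in \cite{BGLP1}. They characterized the quadruples with a common {\em basket}, that is, a quadric touching each of the four along a conic. They also gave a complete answer for real spheres (see also \cite{BGLP2}, and \cite{MPT} for equal radii). Versions in which some of the quadrics are replaced by lines are treated in \cite{MST} and \cite{MS}.

Two quadrics in a basket are tangent to each other, and so are two spheres over $\CC$. We treat the opposite situation, with no assumption on the shape of the quadrics or on the surface swept out by their tangents.

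\medskip\noindent
{\bf Definition:}\ A collection of smooth quadrics is {\bf transversal} if any two of them meet in a smooth curve and any three in eight distinct points.

\begin{theorem}\label{main}
A transversal quadruple $q_1,\dots,q_4$ is degenerate if and only if, in suitable coordinates and up to scalar factors, it has one of the following forms:

\medskip
(i)\ \ $q_i=x_0x_3-x_1x_2+h_i(a_ix_0+c_ix_1,\ a_ix_2+c_ix_3)$, where the $h_i$ are binary quadratic forms and the $a_i,c_i$ are constants;

\medskip
(ii)\ $q_i=\sum_k O_{ik}x_k^2$, where $O$ is a complex orthogonal $4\times4$ matrix.

\medskip\noindent
These are irreducible families of dimensions 25 and 21, and their general members are transversal.

In case (i) every curve of common tangents is a ruling of a smooth quadric. In case (ii) the common tangents form a smooth curve of degree 16 and genus 17, unless the duals of the $q_i$ lie in a pencil, when they form an elliptic curve of degree 8.
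\end{theorem}

In (i) each $q_i$ touches $x_0x_3=x_1x_2$ along a line. This family has the same dimension as the family of baskets. Family (ii) contains the confocal quadruples. It also contains, as a non-transversal member, the tetrad $\sum_k x_k^2-2x_i^2$ of the ``double-four'' in \cite[\S5]{BGLP1}.

\begin{cor}\label{five}
Five or more transversal quadrics have infinitely many common tangents if and only if they all have the form (i), or their duals lie in a pencil.
\end{cor}

\begin{theorem}\label{ell}
Four pairwise disjoint solid ellipsoids in $\mathbb R^3$ whose complex quadrics are transversal have at most 32 real common tangents.
\end{theorem}

Common tangents are the images of the lines on the Calabi--Yau threefold $\{z_i^2=q_i(x)\}\subset\PP^7$. So Theorem \ref{main} also determines the smooth threefolds of this form with infinitely many lines. Compare the examples in \cite{Ber}.

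Both halves of the transversality hypothesis are needed, as baskets and pencils show. {\em Non-transversal degenerate quadruples are not classified here.}

The proof counts the pinch points of the ruled surface of common tangents. Each quadric selects half of them, and transversality forces each one to be selected exactly twice. This leaves finitely many possible degrees and genera. We examine them on the Kummer surface of tangents to two quadrics, which appears in \cite[\S6]{BGLP1}. Standard facts on linear series on curves \cite{ACGH} are used freely.

\medskip\noindent
The sections are as follows:

\medskip
1.\ Tangents to one quadric and to two

2.\ The two families

3.\ Counting pinch points

4.\ Developables

5.\ A class on the Kummer surface

6.\ Degrees five, six and ten

7.\ Degree eight

8.\ Common tangents to four ellipsoids in $\mathbb R^3$

\section{Tangents to one quadric and to two}

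Let $V=\CC^4$ and $W=\wedge^2V$. Let $G$ be the Pl\"ucker form on $W$, which defines $G(2,4)\subset\PP^5$. The tangents to $q$ are cut out on $G(2,4)$ by the quadric $\nu(q)=\wedge^2q$. We abbreviate $\nu(q_i)$ to $\nu_i$.

A smooth $q$ can be written as the determinant on $V=V_1\otimes V_2$, with $\dim V_k=2$. Then $W=S^2V_1\oplus S^2V_2$ is an orthogonal sum, and accordingly
$$x=x^++x^-,\qquad G=G^++G^-,\qquad \nu(q)=G^+-G^-$$
up to scale. The only singular members of the pencil $[G,\nu(q)]$ are $G^\pm$, of rank three. Put $Jx=x^+-x^-$. This is a traceless orthogonal involution, defined up to sign, which takes a line to its polar, and $\nu(q)(x)=G(x,Jx)$.

The tangents to $q$ are therefore the points
\begin{equation}\label{param}
x=\alpha u^2+\beta w^2,\qquad u\in V_1,\ w\in V_2 .
\end{equation}
This line passes through $p=u\otimes w$ and lies in the tangent plane $\pi$ at $p$. The two rulings of $q$ are $\alpha=0$ and $\beta=0$.

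Suppose $\alpha\beta\ne0$. The derivative of the discriminant of $q|_x$ in the direction $\varphi\in\mathrm{Hom}(x,V/x)$ is a nonzero multiple of $\pi(\varphi(p))$. So the variety of tangents is smooth at $x$, with conormal vector $p\otimes\pi$.

\begin{lemma}\label{pair}
Let $q_1,q_2$ be transversal, and put $K_{12}=G(2,4)\cap\nu_1\cap\nu_2$.

(a) The operator $J_1J_2+J_2J_1$ has three distinct eigenvalues. Its eigenspaces are spanned by the pairs of opposite edges of the common self-polar tetrahedron.

(b) $K_{12}$ is a surface with 16 nodes and no other singularities. There are four nodes in each ruling of each quadric. At a node in the ruling $x^\pm=0$, the components of $x^\pm$ generate the maximal ideal. The minimal resolution $\tilde K_{12}$ is a K3 surface.

(c) $K_{12}$ contains no line.
\end{lemma}

\pf (a) Take $q_1=\sum x_k^2$ and $q_2=\sum a_kx_k^2$, with the $a_k$ distinct and of product one. Up to a common sign the eigenvalues are $a_1a_2+a_3a_4$ and its two analogues. Their differences have the form $(a_1-a_4)(a_2-a_3)$.

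(b) No line lies on both quadrics. At a line lying on neither, the two conormal vectors are independent, since $(p_1,\pi_1)\ne(p_2,\pi_2)$.

Near the ruling $x^-=0$ of $q_1$, the variety $G(2,4)\cap\nu_1$ is locally the product of the ruling and the cone $G^-=0$. On the ruling, $\nu_2$ has four simple zeros, namely the branch points of the projection from the smooth curve $q_1\cap q_2$. At each of them $x^-$ identifies $K_{12}$ locally with the cone. The last statement follows by adjunction.

(c) A line in $G(2,4)$ is a flat pencil $(p,\pi)$. It consists of tangents to a smooth quadric only if $\pi$ touches the quadric at $p$. \eop

\section{The two families}

\begin{prop}\label{fam}
Quadruples of the forms (i) and (ii) are degenerate, and the general one of each form is transversal.
\end{prop}

\pf Parametrize $b=x_0x_3-x_1x_2=0$ by $x=(u_0w_0,u_0w_1,u_1w_0,u_1w_1)$. In case (i),
$$q_i|_b=h_i(u)\,(a_iw_0+c_iw_1)^2,$$
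so all lines $u=\mathrm{const}$ are common tangents.

The family is irreducible, so it suffices to find one transversal pair and one transversal triple in it. For the pair take $b+x_0^2+x_2^2$ and $b+2x_1^2+3x_3^2$. For the triple, multiply general forms $h_1,h_2,h_3$ by a large constant. In the limit we get three pairs of planes through three skew lines, and these meet in eight distinct points.

In case (ii), $\nu_i=\sum_{k<l}O_{ik}O_{il}\,p_{kl}^2$ in Pl\"ucker coordinates. Hence $\sum_i\nu_i=0$, and the common tangents are defined by three equations on a fourfold. The quadruple is transversal when no minor of $O$ vanishes, which holds for general $O$. \eop

\begin{prop}\label{dep}
If the quadruple is transversal and $G,\nu_1,\dots,\nu_4$ are linearly dependent, then it has the form (ii).
\end{prop}

\pf Taking traces shows that the relation reads $\sum\lambda_iJ_i=0$. If only three $\lambda_i$ were nonzero, squaring would make some $J_iJ_j+J_jJ_i$ a scalar, against Lemma \ref{pair}(a). So all $\lambda_i$ are nonzero.

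Squaring $\lambda_1J_1+\lambda_2J_2=-\lambda_3J_3-\lambda_4J_4$ shows that $J_1J_2+J_2J_1$ commutes with $J_3$ and $J_4$. So these preserve the three planes of Lemma \ref{pair}(a). On each plane, each $J_i$ either is $\pm1$ or exchanges the two edges, and $J_1,J_2$ exchange them.

If $J_3$ were $\pm1$ on one of the planes, then by traces $J_4$ would be too, and $q_3,q_4$ would share an edge. Hence every $J_i$ takes every edge to the opposite one. So $q_i=\sum_k a_{ik}x_k^2$ for all $i$.

After rescaling the $q_i$, the relation says that $a^ta$ is a diagonal matrix $D$. Suppose $ay=0$ with $y\neq0$. A point with $x_k^2=y_k$ lies on all four quadrics. No $x_k$ vanishes, since otherwise any three gradients there would be dependent. Now $Dy=0$ gives $D=0$, so $a$ has rank at most two, which contradicts transversality. Thus $a$ is invertible, and rescaling the $x_k$ makes it orthogonal. \eop

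\section{Counting pinch points}

From now on the quadruple is transversal, and $B\subset G(2,4)$ is the scheme defined by $\nu_1,\dots,\nu_4$. We put $C_{ijk}=G(2,4)\cap\nu_i\cap\nu_j\cap\nu_k$. Being an intersection of four hypersurfaces in $\PP^5$, it is connected.

Let $x:C\to B$ be the normalization of an irreducible curve in $B$. Write $d$ for its degree, $g$ for its genus, $H$ for its hyperplane class and $\kappa$ for its canonical class.

By Lemma \ref{pair}, the general line of $C$ lies on no $q_i$. So for each $i$, formula (\ref{param}) holds along $C$. Here $u,w$ are maps to $\PP^1$, possibly constant, given by line bundles $M_i^+,M_i^-$. The coefficients
$$\alpha_i\in H^0(H-2M_i^+),\qquad \beta_i\in H^0(H-2M_i^-)$$
have no common zero. Their degrees $n_i^+,n_i^-$ have the parity of $d$. Put
$$L_i=H-M_i^+-M_i^-,\qquad f_i=\alpha_i\beta_i\in H^0(2L_i).$$
The zeros of $f_i$ are the lines of $C$ which lie on $q_i$. Different $f_i$ have no common zero.

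Let $\mathcal S\subset V\otimes\mathcal O_C$ be the tautological bundle and $\mathcal Q$ its quotient. The points of contact with $q_i$ form a line subbundle $P_i\subset\mathcal S$, of class $L_i-H$. The tangent planes at these points form a line subbundle $R_i\subset\mathcal Q$. Polarity identifies $\mathcal Q/R_i$ with the dual of $P_i$, so $R_i$ has class $L_i$.

Wedge products give two sections
$$s_{ij},\ s_{ij}^*\in H^0(H-L_i-L_j).$$
The first vanishes where $P_i=P_j$, and the second where $R_i=R_j$. Transversality implies:

\medskip
(T2)\ $s_{ij}$ and $s^*_{ij}$ have no common zero;

(T3)\ $s_{ij}$ and $s_{ik}$ have no common zero, for $j\ne k$.

\medskip
The derivative of $x$ is a map $x':\mathcal S\to\mathcal Q\otimes\kappa$. Its determinant $T\in H^0(2\kappa+2H)$ vanishes at the lines through the pinch points of the ruled surface. It vanishes identically when the surface is developable.

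The curve of contact lies on $q_i$, so $x'$ maps $P_i$ to $R_i\otimes\kappa$. Let $\tau_i$ be this map and $\tau_i^*$ the induced map on the quotients. Both are sections of $\kappa+H$, and
\begin{equation}\label{tau}
T=\tau_i\tau_i^*,\qquad T\,s_{ij}=\tau_i\tau_j\,s_{ij}^* .
\end{equation}

\begin{prop}\label{pinch}
Suppose $T\not\equiv0$. Then $x$ embeds $C$ as a connected component of the scheme $B$. At a line lying on none of $q_i,q_j,q_k$, it coincides locally with $C_{ijk}$.

The $f_i$ have simple zeros and are sections of one line bundle $F$, with
$$2H=\kappa+3F.$$
The degree $n$ of $F$ satisfies
\begin{equation}\label{num}
2g-2=2d-3n,\qquad n\le d,\qquad 2d+3n\le32 .
\end{equation}
\end{prop}

\pf By (\ref{tau}) and (T2), no $s_{ij}$ or $s_{ij}^*$ vanishes identically. At a point of $C$, let $t$ and $t_i$ be the orders of $T$ and $\tau_i$. Again by (\ref{tau}) and (T2),
$$\operatorname{ord}s_{ij}=\max(0,\,t_i+t_j-t),\qquad \operatorname{ord}s^*_{ij}=\max(0,\,t-t_i-t_j).$$
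Label the quadrics so that $t_1\ge t_2\ge t_3\ge t_4$ at this point. Then (T3) gives $t_1+t_3\le t$, and hence $t_2+t_4\le t$. So $\sum t_i\le2t$.

On the other hand $\sum_i\deg\tau_i=2\deg T$. So equality holds at every point:
$$t_1=t_2,\qquad t_3=t_4,\qquad t_1+t_3=t .$$
Thus $s_{12}$ and $s_{34}^*$ vanish to order $t_1-t_3$, and none of the other sections $s,s^*$ vanishes.

In particular, no three quadrics share the point of contact or the tangent plane, and no two share both. Any three of the vectors $p_i\otimes\pi_i$ are therefore independent, because three collinear points of $\PP^1\times\PP^1$ lie on one generator.

At most one quadric contains the line. If $q_i,q_j,q_k$ do not, then $C_{ijk}$ is a smooth curve there, and so it coincides locally with $x(C)$ and with $B$. This proves the first two assertions. The zeros of $f_i$ are simple by Lemma \ref{pair}(b).

Since $x'$ never vanishes and $P_1\ne P_3$, we must have $t_3=0$. Globally, for $\{i,j,k,l\}=\{1,2,3,4\}$, this gives
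$$\operatorname{div}s_{ij}=\operatorname{div}s^*_{kl},\qquad \operatorname{div}\tau_i=\operatorname{div}(s_{ij}s_{ik}s_{il}).$$
The first equality gives $L_i+L_j=L_k+L_l$. Hence $F=2L_i$ is independent of $i$, and $\sum L_i=2F$. The second gives $\kappa+H=3H-3F$. Also $d-n=\deg s_{ij}\ge0$.

Finally we use excess intersection theory \cite[\S\S9.1, 12.2]{Ful}. A smooth curve which is a connected component of the scheme cut out by five quadrics in $\PP^5$ contributes $4d+2-2g$ to the B\'ezout number 32. The other components contribute non-negatively. Here $4d+2-2g=2d+3n$. \eop

\section{Developables}

\begin{prop}\label{dev}
If $T\equiv0$, the duals of the four quadrics lie in a pencil, and $C$ corresponds to the elliptic octic of tangents to its base curve. The quadruple has the form (ii).
\end{prop}

\pf For each $i$, either $\tau_i\equiv0$ and $P_i$ is the kernel of $x'$, or $\tau_i^*\equiv0$ and $R_i$ contains its image.

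Suppose $\tau_1\equiv\tau_2\equiv0$. Then $P_1=P_2$, and by (T2) the lines of $C$ are the tangents to the elliptic quartic $q_1\cap q_2$. By (T3), $\mathcal S=P_1\oplus P_3$. Differentiating local sections of $P_1$ and projecting along $P_3$ then defines a holomorphic connection on $P_1$. This is impossible, as $\deg P_1=-4$.

So we may assume $\tau_1^*\equiv\tau_2^*\equiv\tau_3^*\equiv0$. Dually, $C$ is then the curve of tangents to the elliptic quartic $E^*$ in which the duals of $q_1,q_2$ meet, and the dual of $q_3$ contains $E^*$. We have $d=8$ and $\deg P_1=-4$, so $\deg R_1=4$. The map $x'$ vanishes nowhere, since $E^*$ has no flexes.

If $\tau_4\equiv0$, then $x'$ induces an isomorphism $\mathcal S/P_4\cong R_1$. But $\deg\mathcal S/P_4=-\deg L_4\le0$. Hence $\tau_4^*\equiv0$, and the dual of $q_4$ also contains $E^*$.

The operator $J$ of a quadric is also that of its dual, and $\nu$ is quadratic along a pencil. So the $J_i$ are dependent, and Proposition \ref{dep} applies. \eop

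\section{A class on the Kummer surface}

Assume from now on that $T\not\equiv0$. The number $n=n_i^++n_i^-$ is even, and (\ref{num}) gives $6n-2\le 2d+3n\le32$. So $n$ is $0$, $2$ or $4$.

If $n=0$, then $C$ is a connected component of $C_{123}$, and hence equals it. Thus $d=16$ and $g=17$. The quadric $\nu_4$ lies in the ideal of this complete intersection, so the quadruple has the form (ii) by Proposition \ref{dep}.

If $n>0$, then $d\le13$. In this case $G,\nu_1,\dots,\nu_4$ are independent, because otherwise $B$ would be some $C_{ijk}$, and $C=B$ would have degree 16.

On $\tilde K_{12}$ the curve $C$ meets $2n$ of the exceptional curves $\epsilon$, once each. Summing over these, put
$$N=2H-2C-\sum\epsilon .$$
From $H^2=8$ and $C^2=2g-2$ we get
\begin{equation}\label{N}
N^2=32-8n,\qquad N\cdot H=16-2d,\qquad N|_C=F-\kappa ,
\end{equation}
and $N$ is orthogonal to all 16 exceptional curves. Note that $N|_C$ {\em does not depend on the pair of quadrics chosen}.

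\begin{prop}\label{two}
If $n=2$, then $C$ is a ruling of a smooth quadric, and the quadruple has the form (i).
\end{prop}

\pf The Hodge index inequality $(N\cdot H)^2\ge 8N^2$ reads $(8-d)^2\ge32$. Since $2\le d\le13$, we get $d=2$. A conic in $G(2,4)$ with $T\not\equiv0$ is a ruling $u=\mathrm{const}$ of a smooth quadric $b$.

The form $q_i|_b$ has bidegree $(2,2)$. It is a square on each line of the ruling and vanishes on two of them. So it equals $h_i(u)(a_iw_0+c_iw_1)^2$. This determines $q_i$ modulo $b$, and the coefficient of $b$ is nonzero because $q_i$ is smooth. \eop

It remains to show that {\em the case $n=4$ does not occur}. So let $n=4$. Then $5\le d\le10$, $g=d-5$ and $N^2=0$.

\begin{lemma}\label{span}
$C$ spans $\PP^5$.
\end{lemma}

\pf A hyperplane section of $K_{12}$ is singular at every node it contains. If it contains $C$, the residual curve $C'$ has degree at most three and passes through the eight nodes on $C$. It is irreducible by Lemma \ref{pair}(c).

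Form the sections $s_{12},s_{12}^*$ for $C'$. Their degree is at most $3-4<0$. So both vanish identically, against (T2). \eop

\begin{lemma}\label{pencil}
Let $D$ be a class on $\tilde K_{12}$, orthogonal to the exceptional curves, with $D^2=0$ and $0<D\cdot H\le4$. Then $D\cdot H=4$, and $|D|$ is a pencil without base points.
\end{lemma}

\pf Riemann--Roch gives $h^0(D)\ge2$. Let $D_0$ be the moving part. The components of its general member are not rational, as a K3 surface is not uniruled. They are not plane cubics, as $K_{12}$ is cut out by quadrics and contains no plane.

So the general member is irreducible of degree four, and $D=D_0+\sum m_\epsilon\epsilon$. Orthogonality gives $D_0\cdot\epsilon=2m_\epsilon$. Then
$$0=D\cdot D_0=D_0^2+2\sum m_\epsilon^2 ,$$
so $D=D_0$ and $|D|$ is an elliptic pencil. \eop

Applied to $\pm N$, this excludes $d=7$ and $d=9$.

We fix some notation for the remaining degrees. By Lemma \ref{span} we regard $W^*$ as a subspace of $H^0(H)$, and $G$ as an element of $S^2W^*$. Let $\Gamma$ be the quadratic form on $W^*$ inverse to $G$.

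For each $i$, let $u_0,u_1$ be the sections of $M_i^+$ defining $u$. The linear forms in $x^+$ are spanned by $\alpha_iu_0^2$, $\alpha_iu_0u_1$, $\alpha_iu_1^2$, and $G^+$ is the quadratic relation among these three. The same holds for $x^-$. The two subspaces are orthogonal for $\Gamma$, and $\alpha_i$ times a square is isotropic, as is $\beta_i$ times a square.

We write $S_k$ for the space of binary forms of degree $k$.

\section{Degrees five, six and ten}

\begin{prop}
$d\ne5$.
\end{prop}

\pf Here $W^*=S_5$, and we may take $(n_i^+,n_i^-)=(3,1)$. Choose an affine parameter in which the zero $r_i$ of $\beta_i$ is finite for all $i$. Write elements of $S^2W^*$ as symmetric polynomials in $s,t$. Then $G=(s-t)^2G'$, where for each $i$, after scaling,
$$G'=\alpha_i(s)\alpha_i(t)+(s-r_i)(t-r_i)\,b_i(s,t)^2 .$$
The factor $b_i$ is a symmetric form of bidegree $(1,1)$, nondegenerate because the pencil $w$ has no base point.

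Since $\alpha_i(r_i)\ne0$, the tensor $G'\in S^2S_3$ is nondegenerate. Let $\Gamma'$ be the inverse form on $S_3$, and put
$$\Gamma'_r(\varphi,\psi)=\Gamma'\big((t-r)\varphi,(t-r)\psi\big),\qquad \varphi,\psi\in S_2 .$$
Then $\Gamma'_{r_i}$ is the inverse of $b_i^2$. So it is the symmetric square $c_i^{(2)}$ of a symmetric form $c_i$ on $S_1$, where
$$c^{(2)}(hk,h'k')=c(h,h')\,c(k,k')+c(h,k')\,c(k,h').$$

The form $\Gamma'_r$ is quadratic in $r$. By interpolation, $c_4^{(2)}$ is a combination of $c_1^{(2)},c_2^{(2)},c_3^{(2)}$ with nonzero coefficients. The map $c\mapsto c^{(2)}$ is the Veronese map of $\PP^2$, and such a combination of three independent squares is not a square (compare \cite[Lemma 2.1]{BGLP1}).

So $c_1,c_2,c_3$ lie in a pencil, and every $\Gamma'_r$ is a combination of symmetric squares from that pencil. For a suitable basis $h,k$ of $S_1$, the pencil is $c(h,k)=0$ or $c(h,h)=0$. Put $\gamma_{ab}=\Gamma'(h^{3-a}k^a,h^{3-b}k^b)$.

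In the first case $\Gamma'_r(h^2,hk)=\Gamma'_r(h^2,k^2)=0$ for all $r$. Expanding gives
$$\gamma_{01}=\gamma_{12}=\gamma_{02}=\gamma_{13}=\gamma_{11}+\gamma_{02}=0,$$
so $\gamma_{1b}=0$ for all $b$.

In the second case $\Gamma'_r(h^2,h^2)=\Gamma'_r(h^2,hk)=0$ and $\Gamma'_r(h^2,k^2)=2\Gamma'_r(hk,hk)$. The first two give $\gamma_{00}=\gamma_{01}=\gamma_{11}=\gamma_{02}=\gamma_{12}=0$. The third gives $\gamma_{03}=3\gamma_{12}=0$. So $\gamma_{0b}=0$ for all $b$.

Either way $\Gamma'$ is degenerate, a contradiction. \eop

\begin{prop}
$d\ne6$ and $d\ne10$.
\end{prop}

\pf Put $D=H-N$ if $d=6$, and $D=-N$ if $d=10$. By Lemma \ref{pencil}, $|D|$ and $|H-D|$ are pencils without base points. The products of their sections form a $2\times2$ matrix of linear forms, whose determinant $Q_{12}$ vanishes on $K_{12}$.

These four linear forms are independent. Otherwise $H-2D$ would be effective, by the base point free pencil trick. This is impossible for a nonzero class of degree zero orthogonal to the exceptional curves. So $Q_{12}$ has rank four. It is therefore a combination of $G,\nu_1,\nu_2$ in which both $\nu_1$ and $\nu_2$ occur. Define $Q_{ij}$ in the same way for every pair.

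By (\ref{N}), the bundle $\xi=D|_C$ is the same for all pairs. We claim that $h^0(\xi)=2$. For $d=6$ it has degree two on an elliptic curve. For $d=10$ it has degree four and $g=5$, so by Clifford's theorem it suffices to show that $C$ is not hyperelliptic.

If it were, the maps $u,w$, of degree at most five, would factor through the hyperelliptic map. This forces $n_i^\pm=2$ and $M_i^+=M_i^-$. Then $\alpha_i,\beta_i$ span the hyperelliptic pencil, so $x$ factors through it as well. But $x$ is an embedding.

Let $\xi_0,\xi_1$ be a basis of $H^0(\xi)$, and put
$$\Phi=\{\varphi\in H^0(H-\xi)\ :\ \varphi\xi_0,\ \varphi\xi_1\in W^*\}.$$
For $d=6$ we have $\dim\Phi\le4$. For $d=10$ we have $\dim\Phi\le3$, since the four points of a general divisor of $\xi$ are not collinear.

Take an $m$-dimensional subspace of $\Phi$, with basis $(\varphi_a)$. No generalized entry of the matrix $(\varphi_a\xi_b)$ is zero. So its $2\times2$ minors are independent, and they generate the ideal of an irreducible Cohen--Macaulay scroll $\Sigma\supset C$ of codimension $m-1$ and degree $m$ \cite[Chapter 6]{Eis}.

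We may thus view the $Q_{ij}$ as decomposable elements of $\wedge^2\Phi$, that is, as lines in $\PP(\Phi)$. Let $\Lambda$ be their span. It contains the independent quadrics $Q_{12},Q_{13},Q_{14}$, which together with $G$ and $\nu_1$ define $B$.

Suppose $\dim\Lambda\ge4$. Then $d=6$ and $\dim\Phi=4$, and $B$ is defined by $\Lambda$ and one more quadric. So $B$ contains a quadric section of the quartic surface $\Sigma$. This section is connected and contains $C$, so it equals $C$ by Proposition \ref{pinch}. But it has degree eight or is a surface.

Hence $\dim\Lambda=3$. Then $Q_{1j},Q_{1k},Q_{jk}$ are dependent and pairwise non-proportional, so the lines $Q_{1j}$ and $Q_{1k}$ meet. The three lines $Q_{1j}$ are thus coplanar or concurrent.

If they are coplanar, $B$ is cut out by $G$ and $\nu_1$ on a cubic threefold $\Sigma$. It is connected, so it equals $C$, and $d=12$. This is false.

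If they are concurrent at $\varphi$, then $\Lambda$ vanishes on the three-space $\varphi\xi_0=\varphi\xi_1=0$. On this three-space $G$ and $\nu_1$ cut out a connected subset of $B$ of positive dimension. It meets $C$ at the zeros of $\varphi$, so it equals $C$. This contradicts Lemma \ref{span}. \eop

\section{Degree eight}

Now let $d=8$ and $g=3$. Since $N^2=N\cdot H=0$, the index theorem gives $N=0$. So $F=\kappa$, and $H=2\kappa+\eta$ with $2\eta=0$. Also $W^*=H^0(H)$. Put $A=H^0(\kappa)$. The maps $u,w$ have degrees $3$ and $3$, or $2$ and $4$.

\begin{prop}
$C$ is not hyperelliptic.
\end{prop}

\pf Suppose it is. Then $C$ has no map of degree three to $\PP^1$, so we may take $(n_i^+,n_i^-)=(4,0)$ for all $i$. Thus $A=S_2$ and $W^*=S_4\oplus\CC y$, where $y^2$ is a binary octic. The forms in $x^+$ make up $f_iA$.

Since $G$ vanishes on $C$, it has no term linear in $y$. Scaling $y$, we write $G=G_0-y^2$ with $G_0\in S^2S_4$. So $y$ is orthogonal to $S_4$ for $\Gamma$.

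Let $\delta$ be the discriminant form on $A$, and $e_1,e_2,e_3$ an orthonormal basis. The kernel of $S^2A\to S_4$ is spanned by $\sum e_a^2$. Call $f\in A$ {\em admissible} if $\Gamma(fh,fh)=k\,\delta(h)$ for all $h\in A$, with a constant $k\ne0$. The $f_i$ are admissible, with constants $k_i$. Moreover $\delta(f_i)\neq0$, because their zeros are simple.

Up to scale there are only finitely many admissible $f$. Indeed, such an $f$ gives $G_0=G_f+PP'$, where $G_f$ is the relation among the elements of $fA$, and $P,P'$ span the orthogonal complement of $fA$ in $S_4$. Then $PP'=y^2$ as binary forms, which leaves finitely many choices.

Define a symmetric bilinear form $\Psi$ on $S^2A$ by
$$\Psi(ff',hh')=\tfrac12\big[\Gamma(fh,f'h')+\Gamma(fh',f'h)\big].$$
It determines $\Gamma$ on $S_4$. Viewing $\delta$ as a linear form on $S^2A$, we have $\Psi(f_i^2,\cdot)=k_i\delta$. By finiteness no three $f_i$ are collinear. By symmetry $k_i=\lambda\,\delta(f_i)$, with $\lambda\neq0$ independent of $i$.

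So $\Psi-\lambda\,\delta\otimes\delta$ has all the $f_i^2$ in its kernel, and
$$\Psi=X\otimes Y+Y\otimes X+\lambda\,\delta\otimes\delta$$
for two conics $X,Y$ through the $f_i$. They are independent, again by finiteness. We regard them as symmetric matrices in the basis $e_a$. The identity
$$0=\Gamma\Big(\sum_a e_a^2,\,f^2\Big)=\sum_a\big[2\Psi(e_af,e_af)-\Psi(e_a^2,f^2)\big]$$
now becomes
\begin{equation}\label{anti}
2(XY+YX)-(\tr X)\,Y-(\tr Y)\,X=\lambda I .
\end{equation}

Hence $X-\frac14(\tr X)I$ and $Y-\frac14(\tr Y)I$ have scalar anticommutator. So both anticommute with their commutator and preserve its kernel. The commutator is a skew $3\times3$ matrix, so the kernel has dimension one or three. In both cases $X$ and $Y$ have a common eigenvector $v$.

The point $v$ is a vertex of the self-polar triangle of the pencil $[X,Y]$, with opposite side $v^\perp$. So we may take $\delta(v)=1$ and $e_3=v$. The reflection $R$ in $v^\perp$ preserves $X,Y$ and $\delta$, and exchanges the base points in pairs. Say $f_2=Rf_1=f_1-2cv$, where $c=\delta(f_1,v)$.

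Let $J_0$ act on $W^*$ by $R$ on $S_4$ and by $y\mapsto-y$. It is a traceless involution preserving $\Gamma$, and $J_2=J_0J_1J_0$. Projecting onto $f_1A$, we find
$$\tfrac12\,k_1\tr(J_1J_0)=\sum_a\Psi(f_1f_2,e_a^2)-2\Psi(f_1f_2,v^2).$$
Now $X(f_1,f_2)=-2c^2X(v)$, likewise for $Y$, and $\delta(f_1,f_2)=\delta(f_1)-2c^2$. So the right side equals
$$k_1-2c^2\big[X(v)\tr Y+Y(v)\tr X-4X(v)Y(v)+\lambda\big].$$
The bracket is zero, by (\ref{anti}) evaluated at $v$.

Thus $J_1J_0\in SO(6)$ fixes $y$ and has trace 2. Its eigenvalues are therefore $1,1,\mu^{\pm1},-\mu^{\pm1}$. Since $J_1J_2=(J_1J_0)^2$, the operator $J_1J_2+J_2J_1$ has at most two eigenvalues. This contradicts Lemma \ref{pair}(a). \eop

\begin{prop}
$d\ne8$.
\end{prop}

\pf By the previous proposition $C$ is a smooth plane quartic, and $A$ is the space of lines in its plane. We proceed in three steps.

\medskip\noindent
{\em Step 1: each quadric gives a bitangent.} Fix $i$, drop it from the notation, and write $\alpha,\beta$ for the divisors too. Both maps $u,w$ have degree three, so $M^+=\kappa-p$ and $M^-=\kappa-p'$ for points $p,p'$. Hence
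$$\alpha\sim2p+\eta,\qquad \beta\sim2p'+\eta .$$
Since $\alpha,\beta$ are reduced and disjoint, $\eta\ne0$ and $p\ne p'$. Since $\alpha+\beta\sim\kappa$, some line $b$ cuts out $2p+2p'$. This bitangent determines $\alpha+\beta$, so $b_1,\dots,b_4$ are distinct.

The pencil $\Xi=H^0(\kappa+\eta)$ has no base point, and the pencil trick gives $W^*=A\otimes\Xi$. It has a basis $\xi^+,\xi^-$ with divisors $\alpha+2p'$ and $\beta+2p$.

Let $m\ne b$ be a line through $p$. Comparing divisors, the forms in $x^+$ corresponding to $b^2$ and $bm$ are $b\xi^+$ and $m\xi^+$. The one corresponding to $m^2$ is $l\xi^++l_0\xi^-$, where $l_0$ vanishes on $\alpha$ and so is a multiple of $f$. This multiple is nonzero, because $m$ misses $p'$. The same applies to $x^-$.

Use coordinates $(z,\tilde z)\in\CC^3\oplus\CC^3$ on $W$, with $h\xi^+=h(z)$ and $h\xi^-=h(\tilde z)$ for $h\in A$. Then
$$G^+=Q_1(z)+c_1\,b(z)f(\tilde z),\qquad G^-=Q_3(\tilde z)+c_2\,f(z)b(\tilde z),$$
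with $c_1c_2\neq 0$ and with $Q_1,Q_3$ not divisible by $b$.

The plane $b\,\Xi$ is isotropic for $\Gamma$, since $b\xi^+$ and $b\xi^-$ are isotropic and orthogonal. The plane $f\,\Xi$ is nondegenerate. Indeed it is the annihilator of the span of the chords $\alpha$ and $\beta$, which is an orthogonal sum of two hyperbolic planes.

\medskip\noindent
{\em Step 2: the four bitangents are the base points of a pencil.} The component of $G$ in $\wedge^2A\otimes\wedge^2\Xi$ is a multiple of $(c_1-c_2)\,b\wedge f$. If it were nonzero, all the $b_i$ and $f_i$ would lie in one pencil of lines. The quadratic map $h\mapsto\Gamma|_{h\Xi}$ vanishes at the four $b_i$, so it would vanish at $f_1$. This contradicts Step 1.

So $c_1=c_2$ and $G\in S^2A\otimes S^2\Xi$. Explicitly,
$$G=Q_1(z)+2Q_2(z,\tilde z)+Q_3(\tilde z),\qquad Q_2=c_1bf .$$
The equations $G^\pm=0$ show that $C$ is the quartic $Q_1Q_3=Q_2^2$, the discriminant of $\tau\mapsto G(z\otimes\tau)$.

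If $h\,\Xi$ is isotropic, then $G$ has rank two on its annihilator. The discriminant is then a square on the line $h$, so $h$ is a bitangent. Hence the map $h\mapsto\Gamma|_{h\Xi}$ has finitely many zeros in $\PP(A)$. Its components therefore span a pencil of conics with base points $b_1,\dots,b_4$, no three of them collinear. Choose a basis $z_1,z_2,z_3$ of $A$ in which the $b_i$ are $z_1\pm z_2\pm z_3$.

\medskip\noindent
{\em Step 3: a reflection.} Write $\Gamma$ and $G$ as $3\times3$ arrays of $2\times2$ blocks, and let $\varepsilon$ be the standard skew $2\times 2$ matrix. By Step 2, $\Gamma_{kl}=\sigma_{kl}\varepsilon$ for $k\ne l$. The traceless matrices $\pi_k=\Gamma_{kk}\varepsilon^{-1}$ have sum zero and span a plane $\Pi\subset\mathfrak{sl}_2$. The matrices $Z_{kl}=\varepsilon G_{kl}=Z_{lk}$ are also traceless.

In $\mathfrak{sl}_2$ write $ZZ'=\langle Z,Z'\rangle I+Z\times Z'$, with $Z\times Z'=\frac12[Z,Z']$. The equation $\Gamma G=I$ becomes
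\begin{equation}\label{quat}
\langle\pi_k,Z_{kl}\rangle=\delta_{kl},\qquad \pi_k\times Z_{kl}+\sum_{j\ne k}\sigma_{kj}Z_{jl}=0 .
\end{equation}
Any two of the $\pi_k$ span $\Pi$. So for $k\neq l$ we have $Z_{kl}=\zeta_{kl}\theta$, where $\theta=\pi_1\times\pi_2$ spans $\Pi^\perp$. For distinct $j,k,l$, this gives
\begin{equation}\label{off}
\zeta_{kl}\,\pi_k\times\theta+\sigma_{kl}Z_{ll}+\sigma_{kj}\zeta_{jl}\,\theta=0 .
\end{equation}
Pairing with $\pi_l$ yields $\sigma_{kl}=\pm\langle\theta,\theta\rangle\zeta_{kl}$.

Suppose $\langle\theta,\theta\rangle=0$. Then all $\sigma_{kl}$ vanish, and $\zeta_{kl}\,\pi_k\times\theta=\zeta_{kl}\,\pi_l\times\theta=0$. Since $\pi_k$ and $\pi_l$ are not both multiples of $\theta$, all $\zeta_{kl}$ vanish.

Suppose $\langle\theta,\theta\rangle\ne0$. By (\ref{quat}), $\pi_k\times Z_{kk}$ is a multiple of $\theta$, which forces $Z_{kk}\in\Pi$. Pairing (\ref{off}) with $\theta$ then gives $\zeta_{kj}\zeta_{jl}=0$.

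In both cases at most one of $\zeta_{12},\zeta_{13},\zeta_{23}$ is nonzero. So some reflection $z_k\mapsto-z_k$ fixes each of $Q_1,Q_2,Q_3$. In particular it fixes $b_1f_1$, while it moves $b_1$ to another $b_j$. Hence $f_1$ is the bitangent $b_j$. But $f_1$ has four simple zeros on $C$. \eop

\noindent
{\em Proof of Theorem \ref{main}:}\ Sufficiency is Proposition \ref{fam}. Conversely, take a curve $C\subset B$. If $T\equiv0$, Proposition \ref{dev} applies. Otherwise $n\ne4$, so either $n=0$ and we have (ii), or $n=2$ and we have (i).

In case (ii) the scheme $B=C_{123}$ is connected, so it has no conic as a connected component. The two cases are thus exclusive, and the description of the curves follows.

In (i), the quadric $b$ and four terms $h_i(u)(a_iw_0+c_iw_1)^2$ depend on $9+4\cdot4=25$ parameters. A transversal quadruple determines $b$ up to finitely many choices.

In (ii), the coordinates and $O$ depend on $15+6=21$ parameters. A transversal quadruple determines its tetrahedron and the relation among the $\nu_i$, and hence these parameters up to finitely many choices. The two components of $O(4)$ give the same quadruples. \eop

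\noindent
{\em Proof of Corollary \ref{five}:}\ Sufficiency is clear. Conversely, take a curve $C$ of common tangents. If $T\equiv0$, apply Proposition \ref{dev} to every quadruple.

Otherwise, at a zero of $T$, exactly two of any four sections $\tau_i$ vanish, by the proof of Proposition \ref{pinch}. This is impossible for five sections. So $\deg T=2(d+2g-2)=0$, that is, $d=2$. Then $n=2$ by (\ref{num}), and Proposition \ref{two} applies. \eop

\section{Common tangents to four ellipsoids in $\mathbb R^3$}

\begin{lemma}\label{real}
A transversal quadruple of pairwise disjoint solid ellipsoids does not have the form (ii), even in complex coordinates.
\end{lemma}

\pf Suppose it does. Two real quadratic forms in four variables with no common real zero have a definite linear combination \cite{Cal}. So the common self-polar tetrahedron is real.

Each ellipsoid contains exactly one of its vertices, and different ellipsoids contain different ones. Hence
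$$q_i=-x_i^2+\sum_{k\ne i}a_{ik}x_k^2,\qquad a_{ik}>0 .$$
Disjointness along the edges gives $a_{ik}a_{ki}>1$.

The relation $\sum\mu_i\nu_i=0$ is unique up to scale, so we may take the $\mu_i$ real. They are nonzero, and for $\{i,j,k,l\}=\{1,2,3,4\}$ the relation reads
$$\mu_ka_{kl}+\mu_la_{lk}=\mu_ia_{ik}a_{il}+\mu_ja_{jk}a_{jl} .$$
This rules out two positive and two negative $\mu_i$.

If only $\mu_4$ is negative, the cases $(k,l)=(3,4)$ and $(1,4)$ give
$$\mu_3a_{34}>\mu_1a_{13}a_{14},\qquad \mu_1a_{14}>\mu_3a_{31}a_{34}.$$
Then $a_{13}a_{31}<1$, which is false.

So we may assume all $\mu_i>0$. Scaling rows and columns by positive factors turns the coefficient matrix into a real orthogonal matrix $O$. Its entries off the diagonal are positive, and its principal $2\times2$ minors are negative.

Complementary principal minors of an orthogonal matrix differ by the factor $\det O$, so $\det O=1$. By Perron's theorem applied to $O+2I$, the matrix $O$ has a simple real eigenvalue. But the real eigenvalues of an element of $SO(4)$ have even multiplicity. \eop

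\noindent
{\em Proof of Theorem \ref{ell}:}\ Suppose a real common tangent is not isolated in $B$. By Theorem \ref{main} and Lemma \ref{real}, its connected component is a ruling of a smooth quadric $b$. This component is invariant under conjugation, so $b$ is real.

The unique line along which $q_1$ touches $b$ is then real too. But an ellipsoid contains no real line. Hence all real common tangents are isolated points of $B$, and B\'ezout's theorem allows at most 32 of them. \eop

\begin{thebibliography}{BGLP2}

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, {\em Geometry of Algebraic Curves I}, Springer, 1985.

\bibitem[Ber]{Ber} M. Bernardara, Calabi--Yau complete intersections with infinitely many lines, arXiv:math/0402454.

\bibitem[BGLP1]{BGLP1} C. Borcea, X. Goaoc, S. Lazard, S. Petitjean, On tangents to quadric surfaces, arXiv:math/0402394.

\bibitem[BGLP2]{BGLP2} C. Borcea, X. Goaoc, S. Lazard, S. Petitjean, Common tangents to spheres in $\mathbb R^3$, {\em Discrete Comput. Geom.} 35 (2006), 287--300.

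\bibitem[Cal]{Cal} E. Calabi, Linear systems of real quadratic forms, {\em Proc. Amer. Math. Soc.} 15 (1964), 844--846.

\bibitem[Eis]{Eis} D. Eisenbud, {\em The Geometry of Syzygies}, Springer, 2005.

\bibitem[Ful]{Ful} W. Fulton, {\em Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem[MPT]{MPT} I. G. Macdonald, J. Pach, T. Theobald, Common tangents to four unit balls in $\mathbb R^3$, {\em Discrete Comput. Geom.} 26 (2001), 1--17.

\bibitem[MS]{MS} G. Megyesi, F. Sottile, The envelope of lines meeting a fixed line that are tangent to two spheres, arXiv:math/0304346.

\bibitem[MST]{MST} G. Megyesi, F. Sottile, T. Theobald, Common transversals and tangents to two lines and two quadrics in $\PP^3$, {\em Discrete Comput. Geom.} 30 (2003), 543--571.

\bibitem[ST]{ST} F. Sottile, T. Theobald, Lines tangent to $2n-2$ spheres in $\mathbb R^n$, {\em Trans. Amer. Math. Soc.} 354 (2002), 4815--4829.

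\end{thebibliography}
\end{document}
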